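\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\jp}[1]{\langle#1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Recovery of potentials from the propagating modes of a waveguide]{Recovery of non-compactly supported potentials in an infinite waveguide from its propagating modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

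\begin{document}

\begin{abstract}
We study a Schr\"odinger operator in an infinite cylinder of arbitrary bounded cross-section, with a bounded real potential that decays like a power along the axis. The data are the amplitudes of the propagating modes at the two ends. We prove that these data and finitely many norming constants determine the potential. Nothing is measured on the wall, the evanescent modes are not observed, and the potential is not assumed to be known on either end. For potentials that are smooth along the axis we find all cases of non-uniqueness: the scattering matrix alone determines the potential, unless the potential depends only on the axial variable. We give applications to acoustic ducts, to transmission measurements and to invisibility.
\end{abstract}
\maketitle

\section{Introduction}

Let $\omega\subset\R^d$, $d\geq1$, be a bounded connected open set and let $\Omega:=\omega\times\R$. We write $x=(x',z)$ for the points of $\Omega$, and we call a function on $\Omega$ \emph{axial} if it depends on $z$ only. Let $A$ be the operator $-\Delta_{x'}$ in $\cH:=L^2(\omega)$ with the Dirichlet condition or, if $\omega$ is Lipschitz, with the Neumann condition. Its eigenvalues are $\lambda_1<\lambda_2\leq\cdots$, and we fix a corresponding real orthonormal basis $(\varphi_m)$.

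For $\rho>1$ let $\cQ_\rho$ be the set of real $q\in L^\infty(\Omega)$ such that $|q(x',z)|\leq C\jp{z}^{-\rho}$, where $\jp z:=(1+z^2)^{1/2}$. For $q\in\cQ_\rho$ we set
$$H_q:=-\pd_z^2+A+q,\qquad W_\pm:=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH_q}e^{-itH_0},\qquad S_q:=W_+^*W_- .$$
The heat kernel of $H_q$ is bounded by $e^{t\norm q_\infty}$ times that of $H_0$. With Duhamel's formula, this shows that $\jp z^{-\rho/2}e^{-tH_q}$ and $\jp z^{\rho/2}(e^{-tH_q}-e^{-tH_0})$ are Hilbert--Schmidt, so that $e^{-2tH_q}-e^{-2tH_0}$ is of trace class. By the Birman--Kato theorem \cite[Ch.~X, \S4]{Ka}, the wave operators $W_\pm$ exist, are complete and obey the invariance principle.

At energy $E$, the \emph{propagating modes} are the finitely many functions $e^{\pm ik_mz}\varphi_m(x')$ with $\lambda_m<E$ and $k_m:=(E-\lambda_m)^{1/2}$. The map that sends $\sum_mu_m(z)\varphi_m$ to the amplitudes $(2k_m)^{-1/2}\hat u_m(\pm k_m)$ diagonalizes $H_0$. In this representation $S_q$ acts, for almost every $E$, by a finite unitary matrix $S_q(E)$, the \emph{scattering matrix}. We single out two parts of it. The \emph{transmission matrix} $T_q(E)$ is the block that maps right-moving modes to right-moving modes. The \emph{reflection coefficient} $r_q(k)$, $k>0$, is the entry of $S_q(\lambda_1+k^2)$ that maps $e^{ikz}\varphi_1$ to $e^{-ikz}\varphi_1$, and we put $r_q(-k):=\overline{r_q(k)}$. The problem of this paper is to determine $q$ from the scattering matrix.

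\subsection{Physical motivations}

The wall of a long pipe or of a quantum wire is often out of reach, and the guide is probed from its ends. Evanescent modes are exponentially damped before they get there, so a distant observer records only $S_q(E)$. The potential describes an impurity in a wire or, after a change of unknown, a variation of density in a duct. Such perturbations usually fade out along the guide without vanishing beyond a given cross-section.

\subsection{Known results}

For bounded domains, a potential is determined by boundary data at one frequency by the theorem of Sylvester and Uhlmann \cite{SU}, and by partial boundary data by \cite{BU,KSU}. Progress on data given on a small boundary patch is contained in the recent preprints \cite{UW,OA}. In unbounded domains, compactly supported coefficients in a slab were treated in \cite{LU,KLU} and periodic ones in a cylinder in \cite{CKS}. Our starting point is the work of Kian \cite{Ki1} (see also \cite{Ki2}), who recovered potentials in a waveguide that are neither compactly supported nor periodic. His data are taken on the wall, at an energy outside the spectrum.

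Less is known when only the propagating modes are observed. At one energy they give finitely many numbers, and invisible perturbations exist \cite{BN}. Weak inhomogeneities were studied in the Born approximation in \cite{DM}. The results closest to ours use all energies. Eskin, Ralston and Yamamoto \cite{ERY} proved uniqueness for perturbations that are compactly supported along the axis. Isozaki, Kurylev and Lassas \cite{IKL} proved it for manifolds with asymptotically cylindrical ends, provided that one end is exactly cylindrical. On an unperturbed end, analytic continuation in the energy supplies the evanescent modes, and the problem becomes one with boundary data. This reduction is not available when the perturbation is unknown on both ends and decays like a power. We know of no earlier uniqueness theorem in that case.

The waveguide lies between two classical problems. In $\R^n$, $n\geq2$, a short-range potential is determined by the high energy limit of the scattering matrix \cite{Fa1,EW}. On the line this limit gives only the integral of the potential. There, the theorem of Faddeev and Marchenko \cite{Fa2,Ma,DT} states that a potential with finite first moment is determined by its reflection coefficient, its eigenvalues and its norming constants, and the norming constants cannot be omitted.

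\subsection{Statement of the main results and applications}

Let $q\in\cQ_\rho$ with $\rho>2$. Below $\lambda_1$, the spectrum of $H_q$ consists of finitely many eigenvalues. If $\psi$ is an eigenfunction with eigenvalue $\lambda_1-\kappa^2$, $\kappa>0$, then the limit
$$\gamma(\psi):=\lim_{z\to-\infty}e^{-\kappa z}\int_\omega\psi(x',z)\varphi_1(x')\,dx'$$
exists (Lemma \ref{l-bound}). The \emph{norming constant} $c_q(\kappa)$ is the sum of $\gamma(\psi)^2$ over a real orthonormal basis of the eigenspace. We set $c_q(\kappa):=0$ for all other $\kappa>0$. We shall use the condition
\begin{equation}\label{T}
T_{q_1}(E)=T_{q_2}(E)\quad\text{for almost every sufficiently large }E.
\end{equation}
Our first result extends the Faddeev--Marchenko theorem to waveguides.

\begin{theorem}\label{t1}
Let $q_1,q_2\in\cQ_\rho$, $\rho>2$, satisfy \eqref{T} and $r_{q_1}=r_{q_2}$. If $c_{q_1}=c_{q_2}$, then $q_1=q_2$. Otherwise $q_2-q_1$ is an axial function $f$, and
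\begin{equation}\label{tail}
f(z)=4\kappa\bigl(c_{q_1}(\kappa)-c_{q_2}(\kappa)\bigr)e^{2\kappa z}\bigl(1+o(1)\bigr),\qquad z\to-\infty,
\end{equation}
where $\kappa$ is the smallest number at which $c_{q_1}$ and $c_{q_2}$ differ.
\end{theorem}

In particular, two potentials of $\cQ_\rho$, $\rho>2$, with the same scattering matrix coincide if they have no eigenvalue below $\lambda_1$, for instance if they are nonnegative.

Some condition on the bound states is necessary. If $q=g(z)$ is axial, then $S_q(E)$ is the direct sum of the matrices $s_g(k_m)$, where $s_g$ is the scattering matrix of $-\pd_z^2+g$ on the line. Hence all translates of the reflectionless potential $-2/\cosh^2z$ (see \cite{KM}) have the same scattering matrix in $\Omega$. Our second result shows that, for potentials smooth along the axis, every failure of uniqueness comes from the line. Let $\cQ^\infty_\rho$ be the set of $q\in\cQ_\rho$ such that $z\mapsto q(\cdot,z)\in L^\infty(\omega)$ is smooth and
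\begin{equation}\label{symbol}
\norm{\pd_z^jq(\cdot,z)}_{L^\infty(\omega)}\leq C_j\jp z^{-\rho-j},\qquad j\geq0 .
\end{equation}
No regularity in $x'$ is required.

\begin{theorem}\label{t2}
Let $q_1,q_2\in\cQ_\rho^\infty$, $\rho>2$. Then $S_{q_1}=S_{q_2}$ if and only if either $q_1=q_2$, or both potentials are axial and have the same scattering matrix on the line. If $q_1$ is not axial, then \eqref{T} and $r_{q_1}=r_{q_2}$ already imply $q_1=q_2$.
\end{theorem}

We give three applications. The first concerns the acoustic equation
$$-\operatorname{div}(\mathsf a\nabla u)=E\,\mathsf a\,u\ \text{ in }\Omega,\qquad \pd_\nu u=0\ \text{ on }\pd\Omega,$$
where $\omega$ is Lipschitz and $1/\mathsf a$ is the density. Let $\mathcal A$ be the set of real $\mathsf a\in W^{2,\infty}(\Omega)$ with $\inf\mathsf a>0$, $\pd_\nu\mathsf a=0$ on $\pd\Omega$, and $|\mathsf a-1|+|\nabla\mathsf a|+|\nabla^2\mathsf a|\leq C\jp z^{-\rho}$ for some $\rho>2$. The substitution $u\mapsto\mathsf a^{1/2}u$ does not change amplitudes at infinity. So the scattering matrix of this equation is $S_q$, with $q=\mathsf a^{-1/2}\Delta\mathsf a^{1/2}$ and the Neumann condition.

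\begin{corollary}\label{c1}
Two coefficients $\mathsf a_1,\mathsf a_2\in\mathcal A$ with the same scattering matrix are equal.
\end{corollary}

In the second application no reflected wave is measured. We say that $q$ is \emph{nowhere separable} if there is no nonempty open interval $I$ such that $q$ has the form $p(x')+g(z)$ on $\omega\times I$. A potential of $\cQ_\rho^\infty$ that is real analytic in $z$ is either axial or nowhere separable.

\begin{corollary}\label{c2}
Let $q_1,q_2\in\cQ_\rho^\infty$, $\rho>1$, and let $q_1$ be nowhere separable. Then \eqref{T} implies $q_1=q_2$.
\end{corollary}

The third application concerns mode conversion and invisibility.

\begin{corollary}\label{c3}
Let $q\in\cQ_\rho$, $\rho>1$. Assume that, for almost every large $E$, the entries $T_q(E)_{mn}$ with $\lambda_m\neq\lambda_n$ vanish. Then $q$ is axial. If $\rho>2$ and $T_q(E)$ is the identity for almost every large $E$, then $q=0$.
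\end{corollary}

\subsection{Comments about the main results and the applications}

Written in the basis $(\varphi_m)$, the operator $H_q$ is a system on the line with infinitely many channels, of which only finitely many are open at each energy. Theorem \ref{t1} uses no data from the closed channels and none from embedded eigenvalues. Theorem \ref{t2} has no counterpart on the line: any dependence on $x'$, however small and wherever located, makes the norming constants redundant.

The proofs have three steps. First, we send fast wave packets through the guide, following Enss and Weder \cite{EW}. In $\R^n$ this gives the X-ray transform of the potential. Here the rays are reflected by the wall infinitely often, and on a rough cross-section there is no billiard flow to work with. We invert the resulting transform at the level of operators, by averaging over the speed of the packet (Lemma \ref{l-av}). This determines $q$ up to an axial function.

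Second, we use the fact that the lowest mode carries a wave with a sharp front. Its reflection gives a Volterra inequality for the missing axial function, although the modes are coupled. This step adapts the time-domain form of the one-dimensional theory, for which see Burridge \cite{Bu}.

Third, we compare the two transmission matrices to all orders at high energy. We do so with a formal intertwining operator of the kind used in soliton theory \cite{Di}. We show that it equals the identity wherever the transverse part of $q_1$ varies, and that this is incompatible with a change of norming constants.

Two limitations should be stated. Our data involve a continuum of energies, so our theorems do not contain the fixed frequency results of \cite{Ki1}. Also, we do not know whether Theorem \ref{t2} holds for potentials that are merely bounded in $z$. For those we prove Theorem \ref{t1}.

\subsection{Outline}

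Sections \ref{s2}, \ref{s3} and \ref{s4} carry out the three steps above. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s5}, and the three corollaries in Section \ref{s6}.

\section{Fast wave packets}\label{s2}

We regard functions on $\Omega$ as $\cH$-valued functions of $z$, and $q(z)$ as a multiplication operator in $\cH$. Scalar products are linear in the first argument, and $D:=-i\pd_z$. The aim of this section is the following result.

\begin{theorem}\label{t-axial}
Let $q_1,q_2\in\cQ_\rho$, $\rho>1$, satisfy \eqref{T}. Then $q_2-q_1$ is axial.
\end{theorem}

Fix a function $a$ on $\R$ with $\hat a\in C_0^\infty(\R)$ and $\norm a_{L^2}=1$. For unit vectors $\xi,\eta\in\cH$ and large $k$, put
$$\Phi:=e^{ikz}a(z)\xi,\qquad\Psi:=e^{ikz}a(z)\eta,\qquad\eps:=\frac1{2k},\qquad\cE_s:=e^{-i\eps sD^2}.$$
Here and in Section \ref{s4}, all estimates are uniform in $\xi$ and $\eta$. The states $\Phi$ and $\Psi$ consist of right-moving modes of energy at least $(k-C)^2$. Hence \eqref{T} gives
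\begin{equation}\label{SS}
\jp{S_{q_1}\Phi,\Psi}=\jp{S_{q_2}\Phi,\Psi}\quad\text{for large }k.
\end{equation}
With $s=2kt$, the free evolution is
\begin{equation}\label{free}
e^{-itH_0}\Phi=e^{ikz-ik^2t}(\cE_sa)(z-s)\,e^{-i\eps sA}\xi .
\end{equation}

By a \emph{packet} we mean a family $w$, which may depend on $s$, $\eps$, $\xi$ and $\eta$, that is bounded in the Schwartz space $\cS(\R;\cH)$ and whose Fourier transform is supported in $\{|\zeta|\leq1/(8\eps)\}$. For every packet and every $\sigma\geq0$,
\begin{equation}\label{prop}
\norm{\mathbf 1_{|z|\geq|s|/2}\,\cE_sw}_{L^2}+\norm{\jp{z+s}^{-\sigma}\cE_sw}_{L^2}\leq C_\sigma\jp s^{-\sigma}.
\end{equation}
Indeed, for $|z|\geq|s|/2$ the phase $z\zeta-\eps s\zeta^2$ has derivative of modulus at least $|z|/2$ on the support of $\hat w$. Integration by parts shows that $\cE_sw$ is $O(\jp z^{-\infty})$ there. For $|z|\leq|s|/2$ we have $|z+s|\geq|s|/2$.

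For a continuous integrable function $Y:\R\to L^\infty(\omega)$ we define a bounded operator in $\cH$ by
$$I_\eps[Y]:=\int_\R e^{i\eps sA}\,Y(s)\,e^{-i\eps sA}\,ds .$$
We also write $q^a(s):=\int_\R q(z+s)|a(z)|^2dz$.

\begin{lemma}\label{l-born}
For $q\in\cQ_\rho$, $\rho>1$, we have
$$i\eps^{-1}\jp{(S_q-1)\Phi,\Psi}=\jp{I_\eps[q^a]\xi,\eta}+o(1),\qquad\eps\to0 .$$
\end{lemma}

\begin{proof}
By \eqref{free} and \eqref{prop}, $\int\norm{qe^{-itH_0}\Phi}dt\leq C\eps$, and the same holds for $\Psi$. Duhamel's formula then gives $\norm{(W_--1)e^{-itH_0}\Phi}\leq C\eps$ for all $t$. Since $S_q-1=(W_+-W_-)^*W_-$, we obtain
$$\begin{aligned}
i\jp{(S_q-1)\Phi,\Psi}&=\int_\R\jp{W_-e^{-itH_0}\Phi,\,qe^{-itH_0}\Psi}\,dt\\
&=\eps\int_\R\jp{q(z+s)(\cE_sa)e^{-i\eps sA}\xi,\,(\cE_sa)e^{-i\eps sA}\eta}\,ds+O(\eps^2).
\end{aligned}$$
If we replace $\cE_sa$ by $a$, the last integral changes by at most $C\int\jp s^{-\rho}\min(1,\eps|s|)\,ds$, which tends to $0$.
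\end{proof}

The next lemma inverts $I_\eps$ modulo axial functions.

\begin{lemma}\label{l-av}
Let $Y:\R\to L^\infty(\omega)$ be continuous and integrable. Assume that there are bounded operators $C_\eps$, commuting with $A$, such that $\norm{I_\eps[Y]-C_\eps}\to0$ as $\eps\to0^+$. Then $Y(s)$ is a constant function on $\omega$ for every $s$.
\end{lemma}

\begin{proof}
For $\mu\in L^1(\R)$ write $\check\mu(\sigma):=\int e^{it\sigma}\mu(t)dt$, and define $\check Y$ in the same way. For $h>0$ and a bounded operator $X$, set
$$P_{\mu,h}X:=\int_\R\mu(t)\,e^{ithA}Xe^{-ithA}\,dt,\qquad\text{so that}\quad\norm{P_{\mu,h}X}\leq\norm\mu_{L^1}\norm X .$$
With $X_{mn}:=\jp{X\varphi_n,\varphi_m}$ and $\delta:=\lambda_m-\lambda_n$, we have
\begin{equation}\label{entries}
(P_{\mu,h}X)_{mn}=\check\mu(h\delta)X_{mn},\qquad I_\eps[Y]_{mn}=\check Y(\eps\delta)_{mn}.
\end{equation}
Let $J$ be one of the half-lines $(0,\infty)$, $(-\infty,0)$. Fix $\theta\in C_0^\infty(J)$ and put
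$$w:=\int_J\theta(\sigma)\check Y(\sigma)\frac{d\sigma}{|\sigma|}\in L^\infty(\omega).$$
We claim that
\begin{equation}\label{Pw}
\lim_{h\to0}\norm{P_{\mu,h}w}=0\quad\text{for every }\mu\in L^1(\R)\text{ with }\textstyle\int\mu=0 .
\end{equation}
Assume first that $\check\mu\in C_0^\infty(J)$, and define $\mu_b$, $b>0$, by $\check\mu_b(\sigma)=\check\mu(\sigma)\theta(b\sigma)$. The substitution $\sigma=bh\delta$ in each matrix entry gives
$$P_{\mu,h}w=\int_0^\infty P_{\mu_b,h}\,I_{bh}[Y]\,\frac{db}b .$$
The functions $\mu_b$ are bounded in $L^1$ and vanish for $b$ outside a compact subset of $(0,\infty)$. Moreover $P_{\mu_b,h}C_{bh}=\check\mu_b(0)C_{bh}=0$. This proves \eqref{Pw} for such $\mu$. As the $\varphi_m$ are real, $w_{mn}=w_{nm}$. By \eqref{entries}, transposing $P_{\mu,h}w$ therefore replaces $\check\mu(\sigma)$ by $\check\mu(-\sigma)$, and it preserves the norm. Thus \eqref{Pw} holds whenever $\check\mu\in C_0^\infty(\R\setminus\{0\})$. These $\mu$ are dense among the integrable functions with zero mean, and the claim follows.

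We now use \eqref{Pw} for short times, during which the wall plays no role. Let $\beta\in C_0^\infty(\omega)$, $p\in\R^d$ and $\xi_h:=e^{ip\cdot x'/h}\beta$. Choose $t_0>0$ so that $\beta(\cdot-2tp)$ is supported in $\omega$ for $|t|\leq t_0$. For these $t$, Duhamel's formula gives
$$e^{-ithA}\xi_h=e^{i(p\cdot x'-t|p|^2)/h}\beta(x'-2tp)+O(h)\quad\text{in }\c H .$$
Hence $\jp{e^{ithA}we^{-ithA}\xi_h,\xi_h}$ tends to $m(t):=\int_\omega w(x')|\beta(x'-2tp)|^2dx'$. By \eqref{Pw}, $\int\mu\, m\,dt=0$ for all $\mu$ with zero mean supported in $[-t_0,t_0]$. So $m$ is constant there, and $\int_\omega w\,p\cdot\nabla|\beta|^2dx'=0$. By polarization, the functions $|\beta|^2$ span $C_0^\infty(\omega)$. Therefore $\nabla w=0$, and $w$ is constant because $\omega$ is connected. Since $\theta$ and $J$ are arbitrary and $\check Y$ is continuous, every $\check Y(\sigma)$ is constant on $\omega$. The same is then true of $Y(s)$.
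\end{proof}

\noindent\textbf{Proof of Theorem \ref{t-axial}.} By \eqref{SS} and Lemma \ref{l-born}, $\norm{I_\eps[(q_2-q_1)^a]}\to0$. Lemma \ref{l-av} shows that $(q_2-q_1)^a$ is axial. It remains to replace $a$ by $N^{1/2}a(N\cdot)$ and to let $N\to\infty$.\qed

\section{A sharp front in the lowest mode}\label{s3}

In this section $\rho>2$, and the potentials are bounded in modulus by $v(z):=C\jp z^{-\rho}$. We put
$$V(y):=\int_{-\infty}^yv(z)\,dz,\qquad A_0:=A-\lambda_1\geq0,\qquad\tilde H_q:=H_q-\lambda_1 .$$
The function $V$ is increasing, and it is integrable at $-\infty$. We begin with the facts used to define the norming constants.

\begin{lemma}\label{l-bound}
The negative spectral subspace of $\tilde H_q$ has finite dimension. If $\tilde H_q\psi=-\kappa^2\psi$ with $\kappa>0$, then $\norm{\psi(z)}_\cH\leq Ce^{\kappa z}$, and the limit $\gamma(\psi)$ exists.
\end{lemma}

\begin{proof}
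We have $\tilde H_q\geq\bigoplus_m(D^2-v+\lambda_m-\lambda_1)$. Only finitely many summands have negative spectrum. Each of them has finitely many negative eigenvalues, because $v$ has a finite first moment. This gives the first assertion.

The function $\psi\in H^1(\R;\cH)$ is bounded. With $K:=(A_0+\kappa^2)^{1/2}\geq\kappa$, it satisfies
\begin{equation}\label{psi}
\psi(z)=-\int_\R(2K)^{-1}e^{-K|z-y|}q(y)\psi(y)\,dy .
\end{equation}
The weight $w_N(z):=\min(e^{-\kappa z},N)$ obeys $w_N(z)\leq e^{\kappa|z-y|}w_N(y)$. Hence
$$\sup_z w_N(z)\norm{\psi(z)}\leq(2\kappa)^{-1}\int_\R v\,w_N\norm\psi\,dy .$$
Choose $z_0$ with $V(z_0)\leq\kappa$. The integral over $y<z_0$ is absorbed by the left side, and the rest is bounded independently of $N$. This proves the estimate. By \eqref{psi} and dominated convergence, $\gamma(\psi)$ exists and equals $-(2\kappa)^{-1}\int e^{-\kappa y}\jp{q\psi,\varphi_1}dy$.
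\end{proof}

We now construct a solution $\delta(t-z)\varphi_1+n(t,z)$ of the wave equation $(\pd_t^2+\tilde H_q)u=0$, with $n=0$ for $t<z$. The forward fundamental solution of $\pd_t^2-\pd_z^2+A_0$ is
$$G(t,z):=\tfrac12J_0\bigl(A_0^{1/2}\sqrt{t^2-z^2}\,\bigr)\mathbf 1_{t>|z|},$$
where $J_0$ is the Bessel function. Its operator norm is at most $\frac12$, and $G\varphi_1=\frac12\mathbf 1_{t>|z|}\varphi_1$. The equation for $n$ is
\begin{equation}\label{n}
n(t,z)=-\int G(t-\tilde z,z-\tilde z)q(\tilde z)\varphi_1\,d\tilde z-\iint G(t-\tilde t,z-\tilde z)q(\tilde z)n(\tilde t,\tilde z)\,d\tilde t\,d\tilde z .
\end{equation}
Write $y=(t+z)/2$ and $\tilde y=(\tilde t+\tilde z)/2$. In the first integral $\tilde z<y$. In the second, $\tilde z\leq\tilde y<y$ and $d\tilde t=2\,d\tilde y$. Put $[n](y):=\sup_{z\leq y}\norm{n(2y-z,z)}_\cH$. Then the two integrals are bounded by $V(y)/2$ and $\int_{-\infty}^yV[n]\,d\tilde y$, respectively. Successive approximations therefore converge to a solution of \eqref{n} with
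\begin{equation}\label{nb}
[n](y)\leq\tfrac12V(y)\exp\int_{-\infty}^yV .
\end{equation}
We define the \emph{response function}
\begin{equation}\label{M}
M_q(2y):=-\frac12\int_{-\infty}^y\jp{q(z)\varphi_1,\varphi_1}\,dz-\int_{-\infty}^y\int_{-\infty}^{\tilde y}\jp{q(z)n(2\tilde y-z,z),\varphi_1}\,dz\,d\tilde y .
\end{equation}
It is locally absolutely continuous. Taking the $\varphi_1$ component of \eqref{n}, we see that it is the profile of the reflected wave:
\begin{equation}\label{Mlim}
M_q(\tau)=\lim_{t\to+\infty}\jp{n(t,\tau-t),\varphi_1}.
\end{equation}
The construction also shows that
\begin{equation}\label{causal}
M_q(2y)\ \text{depends only on the values of }q\text{ in }\{z<y\}.
\end{equation}

\begin{lemma}\label{l-M}
In the sense of distributions,
$$M_q(\tau)=\frac1{2\pi}\int_\R r_q(k)e^{-ik\tau}dk+\sum_{\kappa>0}c_q(\kappa)e^{\kappa\tau}.$$
\end{lemma}

\begin{proof}
Let $h\in C_0^\infty(\R)$ be real, and set
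$$u(t,z):=h(z-t)\varphi_1+N(t,z),\qquad N(t,z):=\int h(b)\,n(t+b,z)\,db .$$
The function $N$ vanishes for $z>t+C$. By \eqref{nb}, $\norm{N(t,z)}\leq CV(\frac{t+z}2+C)$ for $t$ bounded above. The same holds for its time derivatives. Thus $u\in C^\infty(\R;L^2(\Omega))$ and $N(t)\to0$ in $L^2(\Omega)$ as $t\to-\infty$. By \eqref{n}, the equation $\pd_t^2u+\tilde H_qu=0$ holds against the functions $\chi(z)\varphi_m$, $\chi\in C_0^\infty(\R)$. These span a core of $\tilde H_q$, so the equation holds in $L^2(\Omega)$.

Write $h(z)=\int\hat h(k)e^{ikz}dk$ and $F:=\varphi_1\int_0^\infty\hat h(k)e^{ikz}dk$. The vector $W_-F$ lies in the nonnegative spectral subspace of $\tilde H_q$, so
$$u^{\rm sc}(t):=2\operatorname{Re}\,e^{-it\tilde H_q^{1/2}}W_-F$$
solves the same wave equation. By the invariance principle and completeness, $u^{\rm sc}(t)$ is asymptotic in $L^2(\Omega)$ to $h(z-t)\varphi_1$ as $t\to-\infty$, and to $2\operatorname{Re}e^{-it\tilde H_0^{1/2}}S_qF$ as $t\to+\infty$.

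The solution $u-u^{\rm sc}$ tends to $0$ as $t\to-\infty$. Consider its spectral projection on an interval $[0,\Lambda]$. It tends to $0$ together with its second time derivative, hence also with the first. Its conserved energy is then zero, so it is constant in time and vanishes. Let $(\psi_j)$ be a real orthonormal basis of eigenfunctions for the negative eigenvalues $-\kappa_j^2$. We conclude that
\begin{equation}\label{dec}
u(t)=u^{\rm sc}(t)+\sum_j\alpha_je^{\kappa_jt}\psi_j,\qquad\alpha_j=e^{-\kappa_jt}\jp{u(t),\psi_j}.
\end{equation}
By Lemma \ref{l-bound}, $e^{-\kappa_jt}|\jp{N(t),\psi_j}|\leq CV(t+C)$ for $t\leq0$. Letting $t\to-\infty$, we find
$$\alpha_j=\gamma(\psi_j)\int h(b)e^{\kappa_jb}\,db .$$

Now take the $\varphi_1$ component of \eqref{dec} at $z=\tau-t$, and let $t\to+\infty$ in the sense of distributions in $\tau$. By \eqref{nb} and \eqref{Mlim}, the left side tends to $\int h(b)M_q(\tau+b)\,db$. The right-moving part of $u^{\rm sc}$ contributes nothing in this limit. Its left-moving part gives $\int r_q(k)\hat h(k)e^{-ik\tau}dk$. The finite sum tends to $\sum_j\alpha_j\gamma(\psi_j)e^{\kappa_j\tau}$. Since $h$ is arbitrary, the formula follows.
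\end{proof}

\begin{lemma}\label{l-volt}
Assume that $q_2-q_1=f(z)$ is axial, and let $\vartheta(y):=\int_{-\infty}^y|f|$. For every $y_0$ there is $C$ such that
\begin{equation}\label{volt}
\bigl|f(y)+4(M_{q_2}-M_{q_1})'(2y)\bigr|\leq CV(y)\vartheta(y)\quad\text{for a.e. }y\leq y_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $n_j$ be the solution of \eqref{n} for $q_j$. Subtracting the two equations gives
$$[n_2-n_1](y)\leq\tfrac12\vartheta(y)+\int_{-\infty}^y\vartheta\,[n_2]\,d\tilde y+\int_{-\infty}^yV\,[n_2-n_1]\,d\tilde y .$$
By \eqref{nb} and Gronwall's inequality, $[n_2-n_1]\leq C\vartheta$ on $(-\infty,y_0]$. Differentiating \eqref{M}, we get
$$f(y)+4(M_{q_2}-M_{q_1})'(2y)=-2\int_{-\infty}^y\jp{\bigl(fn_2+q_1(n_2-n_1)\bigr)(2y-z,z),\varphi_1}\,dz .$$
The modulus of the right side is at most $2\vartheta[n_2]+2V[n_2-n_1]\leq CV\vartheta$.
\end{proof}

\section{Transmission to all orders}\label{s4}

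In this section $q_1,q_2\in\cQ_\rho^\infty$, $\rho>1$, satisfy \eqref{T}. Let $g_j(z)$ be the mean of $q_j(\cdot,z)$ over $\omega$. By Theorem \ref{t-axial},
\begin{equation}\label{split}
q_1=g_1+q_\perp,\qquad q_2=g_2+q_\perp,\qquad f:=q_2-q_1=g_2-g_1,
\end{equation}
where $q_\perp$ has zero mean on each cross-section. We call any function satisfying \eqref{symbol} a \emph{symbol}.

We use formal series $\sum_jt_j(z)D^{-j}$, multiplied according to the rule
$$D^{-j}g=\sum_{l\geq0}\binom{-j}l(D^lg)D^{-j-l}.$$
There is a unique series $\cT=1+\sum_{j\geq1}t_jD^{-j}$ such that
\begin{equation}\label{inter}
(D^2+g_2)\cT=\cT(D^2+g_1),\qquad t_j(-\infty)=0\ \ (j\geq1).
\end{equation}
Indeed, with $t_0:=1$, the coefficient of $D^{-j}$ in this identity reads
$$2it_{j+1}'=-t_j''+g_2t_j-\sum_{m+l=j}\binom{-m}l\,t_m\,D^lg_1 .$$
By induction each $t_j'$ is a symbol, so $t_j$ is bounded and has a limit $t_j^+$ at $+\infty$. Uniqueness also holds on every half-line $(-\infty,z_0)$. The first coefficient is
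\begin{equation}\label{tone}
t_1(z)=\frac1{2i}\int_{-\infty}^zf(y)\,dy .
\end{equation}
The main result of this section is the following.

\begin{theorem}\label{t-all}
For every $j\geq1$ we have $t_j\,\pd_zq_\perp=0$ in $\Omega$.
\end{theorem}

\subsection{Approximate solutions}

We keep the notation of Section \ref{s2} and pass to the frame of the moving packet. For a function $Y$ on $\Omega$ set
$$\tilde Y(s,z):=e^{i\eps sA}\,Y(z+s)\,e^{-i\eps sA}.$$
A function $u(t,z)=e^{ikz-ik^2t}e^{-itA}\psi(s,z-s)$, $s=2kt$, solves $i\pd_tu=H_{q_j}u$ exactly when
$$L_j\psi=0,\qquad L_j:=i\pd_s-\eps(D^2+\tilde q_j).$$
In these variables $e^{itH_0}u(t)=e^{ikz}\cE_{-s}\psi(s)$.

\begin{lemma}\label{l-app}
For every $N\geq1$ there are packets $w^1(s)=a\xi+O(\eps)$ and $w^2(s)=a\eta+O(\eps)$, having limits in $\cS(\R;\cH)$ as $s\to\pm\infty$, with the following properties. The functions $\psi_j:=\cE_sw^j$ satisfy $L_j\psi_j=O(\eps^{N+1}\jp s^{-\rho})$ in every $H^m(\R;\cH)$. Moreover, up to $O(\eps^{N+1})$ in $L^2$,
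$$w^1(-\infty)=a\xi,\quad w^1(+\infty)=e^{-ikz}S_{q_1}\Phi,\quad w^2(+\infty)=a\eta,\quad w^2(-\infty)=e^{-ikz}S_{q_2}^*\Psi .$$
\end{lemma}

\begin{proof}
We first check that, for every symbol $Y$ and every packet $w$,
\begin{equation}\label{key}
\cE_{-s}\tilde Y\cE_sw=O(\jp s^{-\rho})\quad\text{in }\cS(\R;\cH).
\end{equation}
Since $\cE_sz\cE_{-s}=z-2\eps sD$, commuting $\cE_{-s}\tilde Y\cE_s$ with $z$ or with $D$ replaces $Y$ by a multiple of $\eps s\,\pd_zY$ or of $\pd_zY$. So if we apply $z^\alpha D^\beta$ to the left side of \eqref{key}, we obtain finitely many terms
$$(\eps s)^m\,\cE_{-s}\,\widetilde{\pd_z^{m+l}Y}\,\cE_sw',\qquad m,l\geq0,$$
where $w'$ is a packet. By \eqref{symbol} and \eqref{prop}, each has $L^2$ norm $O(|s|^m\jp s^{-\rho-m})$. This proves \eqref{key}.

Choose $\chi\in C_0^\infty(-\frac18,\frac18)$ equal to $1$ near $0$, and write $Q(s):=\cE_{-s}\tilde q_1\cE_s$. Define
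$$w_0:=a\xi,\qquad w_{l+1}(s):=-i\int_{-\infty}^s\chi(\eps D)Q(\sigma)w_l(\sigma)\,d\sigma,\qquad w^1:=\sum_{l=0}^N\eps^lw_l .$$
By \eqref{key}, each $w_l$ is a packet and has limits as $s\to\pm\infty$. Furthermore,
$$\cE_{-s}L_1\psi_1=\sum_{l<N}\eps^{l+1}\bigl(\chi(\eps D)-1\bigr)Qw_l-\eps^{N+1}Qw_N .$$
By \eqref{key} again, the sum over $l<N$ is $O(\eps^\infty\jp s^{-\rho})$ and the last term is $O(\eps^{N+1}\jp s^{-\rho})$, in every $H^m$. By Duhamel's formula, $\psi_1$ stays within $O(\eps^{N+1})$ in $L^2$ of the exact solution that corresponds to $e^{-itH_{q_1}}W_-\Phi$. This gives the value of $w^1(+\infty)$. The construction of $w^2$ is the same, with $q_2$ in place of $q_1$ and with integration from $+\infty$.
\end{proof}

\subsection{Completion of the proof}

Conjugation by $e^{ikz}$ replaces $D$ by $k+D=(1+2\eps D)/(2\eps)$. Accordingly, we expand
\begin{equation}\label{Teps}
\sum_{j\geq0}t_j(z+s)\,(2\eps)^j(1+2\eps D)^{-j}=\sum_{l\geq0}\eps^l\cT_l
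\end{equation}
in powers of $\eps$. Each $\cT_l$ is a scalar differential operator in $z$ with bounded coefficients that depend on $z+s$, and $\cT_0=1$. The same substitution in \eqref{inter} gives
$$[D,\cT_{l+1}]+(D^2+\tilde g_2)\cT_l-\cT_l(D^2+\tilde g_1)=0 .$$
Also $[i\pd_s,\cT_l]=-[D,\cT_l]$. Therefore $\cT_\eps:=\sum_{l\leq N}\eps^l\cT_l$ satisfies
\begin{equation}\label{LT}
L_2\cT_\eps-\cT_\eps L_1=-\eps[\tilde q_\perp,\cT_\eps]+\eps^{N+1}[D,\cT_{N+1}].
\end{equation}
The coefficients of $[D,\cT_{N+1}]$ are symbols evaluated at $z+s$.

\medskip\noindent\textbf{Proof of Theorem \ref{t-all}.} Let $p\geq1$ and assume that $t_j\pd_zq_\perp=0$ for $1\leq j<p$. Take $N=p+2$, let $\psi_1,\psi_2$ be given by Lemma \ref{l-app}, and put $J(s):=\jp{\cT_\eps\psi_1(s),\psi_2(s)}$. Then
$$iJ'=\jp{L_2\cT_\eps\psi_1,\psi_2}-\jp{\cT_\eps\psi_1,L_2\psi_2}.$$
By \eqref{LT}, \eqref{prop} and Lemma \ref{l-app},
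$$J(+\infty)-J(-\infty)=i\eps\int_\R\jp{[\tilde q_\perp,\cT_\eps]\psi_1,\psi_2}\,ds+O(\eps^{p+3}).$$
By \eqref{prop}, only the region $|z|\leq|s|/2$ contributes to the limits $J(\pm\infty)$. There the coefficients of $\cT_\eps$ converge uniformly. The limit operator is $1$ as $s\to-\infty$. As $s\to+\infty$ it is the constant coefficient operator $\cT_\eps^+$ obtained by replacing each $t_j$ by $t_j^+$. In particular $J(-\infty)=\jp{S_{q_2}\Phi,\Psi}+O(\eps^{p+3})$. Using \eqref{SS}, we arrive at
\begin{equation}\label{main}
\jp{e^{-ikz}S_{q_1}\Phi,\,(\cT_\eps^+-1)^*a\eta}=i\eps\int_\R\jp{[\tilde q_\perp,\cT_\eps]\psi_1,\psi_2}\,ds+O(\eps^{p+3}).
\end{equation}

We compute the commutator from \eqref{Teps}. If $1\leq j<p$, then $q_\perp$ is locally independent of $z$ on the open set $\{t_j\neq0\}$, so it commutes with all the operators $t_jD^l$. It also commutes with multiplication by $t_p$ and by $t_{p+1}$. Since $[q_\perp,D]=i\pd_zq_\perp$, we get
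$$[\tilde q_\perp,\cT_\eps]=-ip(2\eps)^{p+1}\tilde Y+\eps^{p+2}R,\qquad Y:=t_p\,\pd_zq_\perp .$$
Here $R$ is a differential operator whose coefficients have the form $\tilde Z$ with $Z$ a symbol. As in the proof of Lemma \ref{l-born}, the right side of \eqref{main} is therefore
\begin{equation}\label{rhs}
p\,2^{p+1}\eps^{p+2}\bigl(\jp{I_\eps[Y^a]\xi,\eta}+o(1)\bigr).
\end{equation}

Next, recall that $e^{-ikz}S_{q_1}\Phi=a\xi+O(\eps)$. If $1\leq j\leq p+2$ and $t_l^+=0$ for $1\leq l<j$, the left side of \eqref{main} equals
$$(2\eps)^j\bigl(t_j^+\jp{\xi,\eta}+O(\eps)\bigr).$$
Comparing with \eqref{rhs} for $\xi=\eta$, we find successively that $t_j^+=0$ for $1\leq j\leq p+1$. The case $j=p+2$ then yields
$$\norm{I_\eps[Y^a]-\tfrac2p\,t_{p+2}^+}\to0 .$$
By Lemma \ref{l-av}, $Y^a$ is axial for every $a$, and hence so is $Y$. But $Y$ has zero mean on each cross-section, so $Y=0$. This completes the induction.\qed

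\section{Uniqueness results}\label{s5}

\noindent\textbf{Proof of Theorem \ref{t1}.} By Theorem \ref{t-axial}, $q_2-q_1=f(z)$ is axial. Since $r_{q_1}=r_{q_2}$, Lemma \ref{l-M} gives
\begin{equation}\label{dM}
M_{q_2}(\tau)-M_{q_1}(\tau)=\sum_\kappa d_\kappa e^{\kappa\tau},\qquad d_\kappa:=c_{q_2}(\kappa)-c_{q_1}(\kappa),
\end{equation}
where the sum is finite.

If every $d_\kappa$ vanishes, \eqref{volt} reads $\vartheta'\leq CV\vartheta$ on $(-\infty,y_0]$. Since $\vartheta(-\infty)=0$ and $V$ is integrable at $-\infty$, Gronwall's inequality gives $\vartheta(y_0)=0$. As $y_0$ is arbitrary, $f=0$.

Otherwise, let $\kappa$ be the smallest number with $d_\kappa\neq0$. For $y\leq0$, \eqref{volt} gives $\vartheta'\leq Ce^{2\kappa y}+CV\vartheta$, and hence $\vartheta\leq Ce^{2\kappa y}$. Inserting this bound in \eqref{volt}, we obtain $f(y)=-4\kappa d_\kappa e^{2\kappa y}+o(e^{2\kappa y})$, which is \eqref{tail}.\qed

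\medskip

For Theorem \ref{t2} we need a fact about the line. We recall the following from \cite{Fa2} and \cite[Ch.~3, \S5]{Ma}. Let $g\in\cQ_\rho$, $\rho>2$, be axial. Then $r_g$ and $c_g$ are the left reflection coefficient and the left norming constants of $-\pd_z^2+g$. So, by Lemma \ref{l-M}, $M_g$ is its left Marchenko function. There is a continuous real kernel $B(z,y)$, $y\leq z$, of size $O(V(\frac{z+y}2))$ for $z$ bounded above, such that
\begin{equation}\label{march}
B(z,y)+M_g(z+y)+\int_{-\infty}^zB(z,\tilde y)M_g(\tilde y+y)\,d\tilde y=0\quad(y<z)
\end{equation}
and $B(z,z)=\frac12\int_{-\infty}^zg$. Moreover, for $\kappa>0$ the function
$$\psi_\kappa(z):=e^{\kappa z}+\int_{-\infty}^zB(z,y)e^{\kappa y}dy$$
is a nonzero solution of $-\psi''+g\psi=-\kappa^2\psi$.

\begin{lemma}\label{l-flat}
Let $g_1,g_2\in\cQ_\rho^\infty$, $\rho>2$, be axial, and let $t_j$ be defined by \eqref{inter}. Assume that $M_{g_2}(\tau)-M_{g_1}(\tau)$ is a finite sum $\sum_{\kappa>0} d_\kappa e^{\kappa\tau}$ for $\tau<2z_*$. If all $t_j$, $j\geq1$, vanish to infinite order at $z_*$, then all $d_\kappa$ vanish.
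\end{lemma}

\begin{proof}
We work in $L^2(-\infty,z_*)$. Let $B_j$ and $\psi_\kappa^j$ be the objects just described for $g_j$. Let $\cB_j:=1+B_j$ be the corresponding Volterra operator, and let $\cM_j$ be the operator with kernel $M_{g_j}(z+y)$. Since $\rho>2$, the operators $B_j$ and $\cM_j$ are Hilbert--Schmidt, and $\cB_j$ is invertible.

Call an operator \emph{upper} if it differs from the identity by a Hilbert--Schmidt operator whose kernel is supported in $\{y\geq z\}$. Products of upper operators are upper. By \eqref{march}, $\cB_j(1+\cM_j)$ is upper, and so is $\cB_1^*$. Thus $\cB_1(1+\cM_1)\cB_1^*$ is both upper and self-adjoint, so it equals $1$. Consequently the upper operator $\cB_2(1+\cM_2)\cB_1^*$ equals
$$\cB_2\cB_1^{-1}+\sum_\kappa d_\kappa\,\psi^2_\kappa\otimes\psi_\kappa^1 .$$
It follows that the kernel of the Volterra operator $\cB_2\cB_1^{-1}-1$ is, for $y<z<z_*$,
$$K(z,y):=-\sum_\kappa d_\kappa\,\psi_\kappa^2(z)\,\psi_\kappa^1(y).$$

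This formula defines a smooth function on $\R^2$ with $(D_z^2+g_2(z))K=(D_y^2+g_1(y))K$. For $z<z_*$ we have
$$K(z,z)=B_2(z,z)-B_1(z,z)=\frac12\int_{-\infty}^z(g_2-g_1).$$
Two integrations by parts now show that the operator $u\mapsto u+\int_{-\infty}^zK(z,y)u(y)\,dy$ intertwines $D^2+g_1$ and $D^2+g_2$ on $C_0^\infty(-\infty,z_*)$. It is a pseudodifferential operator with expansion
$$1+\sum_{j\geq0}(-1)^j(\pd_y^jK)(z,z)\,(iD)^{-j-1},$$
and the coefficients in the sum tend to $0$ at $-\infty$. By the uniqueness in \eqref{inter}, this series equals $\cT$ on $(-\infty,z_*)$.

Hence every function $z\mapsto(\pd_y^jK)(z,z)$ vanishes to infinite order at $z_*$. This means that $K$ vanishes to infinite order at $(z_*,z_*)$. Applying powers of $D_y^2+g_1(y)$, we see that the same holds for $\sum_\kappa d_\kappa\kappa^{2l}\psi_\kappa^2(z)\psi_\kappa^1(y)$, for all $l\geq0$. By inverting a Vandermonde matrix, it holds for each term $d_\kappa\psi_\kappa^2(z)\psi_\kappa^1(y)$. A nonzero solution of a second order equation cannot have a double zero. Therefore $d_\kappa=0$.
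\end{proof}

\noindent\textbf{Proof of Theorem \ref{t2}.} Assume \eqref{T} and $r_{q_1}=r_{q_2}$, and use the notation \eqref{split}. We show that $f\neq0$ and $q_\perp\neq0$ cannot both hold.

Suppose that they do. By Theorem \ref{t1}, some $d_\kappa$ in \eqref{dM} is nonzero and \eqref{tail} holds. By \eqref{tone}, $t_1$ then has no zero on some half-line $(-\infty,z_0)$. Theorem \ref{t-all} shows that $\pd_zq_\perp=0$ there. As $q_\perp$ is nonzero and tends to $0$ at $-\infty$, the open set
$$\Sigma:=\{z\in\R:\ \pd_zq_\perp(\cdot,z)\neq0\}$$
is nonempty. So $z_*:=\inf\Sigma$ is finite, and $q_j=g_j$ for $z<z_*$. By \eqref{causal} and \eqref{dM},
$$M_{g_2}(\tau)-M_{g_1}(\tau)=\sum_\kappa d_\kappa e^{\kappa\tau},\qquad\tau<2z_* .$$
By Theorem \ref{t-all}, all $t_j$, $j\geq1$, vanish on $\Sigma$, and therefore they vanish to infinite order at $z_*$. Lemma \ref{l-flat} gives $d_\kappa=0$ for all $\kappa$, a contradiction.

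Thus either $q_1=q_2$ or both potentials are axial, which proves the last assertion of the theorem. For an axial potential $g$ we have $S_g(E)=\bigoplus_{\lambda_m<E}s_g(k_m)$. Two axial potentials therefore have the same scattering matrix in $\Omega$ if and only if they have the same one on the line.\qed

\section{Applications}\label{s6}

\subsection{Recovery of the density in an acoustic duct}

We prove Corollary \ref{c1}. The potentials $q_j:=\mathsf a_j^{-1/2}\Delta\mathsf a_j^{1/2}$ belong to $\cQ_\rho$ for some $\rho>2$, and $\lambda_1=0$. Since $\pd_\nu\mathsf a_j=0$, we have
$$\int_\Omega\bigl(|\nabla\psi|^2+q_j|\psi|^2\bigr)dx=\int_\Omega\mathsf a_j\,|\nabla(\mathsf a_j^{-1/2}\psi)|^2dx\geq0,\qquad\psi\in H^1(\Omega).$$
Thus $c_{q_1}=c_{q_2}=0$, and Theorem \ref{t1} gives $q_1=q_2$. Then $w:=(\mathsf a_2/\mathsf a_1)^{1/2}$ is a bounded solution of $\operatorname{div}(\mathsf a_1\nabla w)=0$ with $\pd_\nu w=0$. Take a real $\chi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$, and test the equation with $\chi(z/R)^2w$. This gives $\int_{|z|<R}|\nabla w|^2dx\leq C/R$. Hence $w$ is constant, and $w=1$ because it tends to $1$ at infinity.\qed

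\subsection{Recovery from transmitted waves only}

We prove Corollary \ref{c2}, with the notation \eqref{split}. If $\pd_zq_\perp$ vanished on $\omega\times I$ for an open interval $I$, then $q_1$ would have the form $p(x')+g_1(z)$ there. So the set of $z$ with $\pd_zq_\perp(\cdot,z)\neq0$ is dense in $\R$. By Theorem \ref{t-all} and continuity, $t_1=0$. Then \eqref{tone} gives $f=0$.\qed

\subsection{Mode conversion and invisibility}

We prove Corollary \ref{c3}. Define a bounded operator $C_\eps$ in $\cH$ by $\jp{C_\eps\xi,\eta}=i\eps^{-1}\jp{(S_q-1)\Phi,\Psi}$. For small $\eps$, the first assumption says that $(C_\eps)_{mn}=0$ when $\lambda_m\neq\lambda_n$. So $C_\eps$ commutes with $A$. By Lemmas \ref{l-born} and \ref{l-av}, $q^a$ is axial for every $a$, and hence $q=g(z)$ is axial.

Under the second assumption, the transmission coefficient $\mathsf t(k)$ of $-\pd_z^2+g$ equals $1$ for all large real $k$. This function is meromorphic in the upper half-plane and continuous up to $\R\setminus\{0\}$, and it has a pole at $i\kappa$ for each eigenvalue $-\kappa^2$ \cite{DT}. Therefore $\mathsf t\equiv1$ and $c_q=0$. Unitarity gives $r_q=0$. Theorem \ref{t1}, applied to the pair $(0,q)$, shows that $q=0$.\qed

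\end{document}
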